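# Light cones of automorphisms of full shifts and shifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu proved that the limits of onesided resolving directions of a shift automorphism are the endpoints of the unbounded components of its onesided expansive directions. We determine which numbers occur as these limits. On every shift of finite type of positive entropy, each limit takes exactly the semicomputable values of the appropriate side. For every full shift we also determine exactly which intervals are light cones, and which cones are the expansive component of the shift. In particular, the limits can be irrational and even noncomputable, which answers questions of Nasu and of Cyr, Franks and Kra. We also construct an automorphism of a reducible shift of finite type with infinitely many expansive components.

## 1. Introduction

Let $X$ be an infinite subshift, with $(\sigma x)_j=x_{j+1}$. Write $\ell(x,y)$ and $r(x,y)$ for the infimum and supremum of $\{j:x_j\ne y_j\}$. For an onto endomorphism $\varphi$ put
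$$W^+(\varphi)=\sup\{r(\varphi x,\varphi y):r(x,y)\le0\},\qquad W^-(\varphi)=\inf\{\ell(\varphi x,\varphi y):\ell(x,y)\ge0\},$$
$$\alpha^+(\varphi)=\lim_t\frac{W^+(\varphi^t)}t=\inf_t\frac{W^+(\varphi^t)}t,\qquad \alpha^-(\varphi)=\lim_t\frac{W^-(\varphi^t)}t=\sup_t\frac{W^-(\varphi^t)}t .$$
The interval $[\alpha^-,\alpha^+]$ is the *light cone* of $\varphi$.

Two of Nasu's limits of onesided resolving directions [Na, §9] are $p_R=\alpha^-(\varphi)$ and $-p_L=\alpha^+(\varphi)$. For an automorphism the other two are $q_L=-\alpha^+(\varphi^{-1})$ and $-q_R=-\alpha^-(\varphi^{-1})$. Put $c_L=\min(p_R,q_L)$ and $c_R=\max(-p_L,-q_R)$.

For an automorphism, let $E_R$ be the set of $\theta\in\mathbb R$ for which no pair $x\ne y$ has $r(\varphi^tx,\varphi^ty)-\theta t$ bounded above on $t\in\mathbb Z$. Define $E_L$ in the same way, with $\ell$ and "bounded below". These are the right and left expansive directions. The expansive directions form $E_L\cap E_R$. For automorphisms, Nasu's main theorem is the following.

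**Theorem N** [Na, Proposition 11.2, Theorem 11.8]. *The sets $E_L$ and $E_R$ are open. The unbounded components of $E_R$ are $(-\infty,q_L)$ and $(-p_L,\infty)$. Those of $E_L$ are $(-\infty,p_R)$ and $(-q_R,\infty)$.*

Thus $c_L$ and $c_R$ are the directions of the two edges of the expansive component containing $\sigma$.

### Previous results

Theorem N does not say which numbers occur. Below, SFT means a one-dimensional shift of finite type.

- For arbitrary subshifts, Boyle and Lind [BL] and Hochman [Ho] realized every nonempty closed set of nonexpansive directions.
- Guillon and Zinoviadis [Zi] showed that the nonexpansive sets of *two-dimensional* shifts of finite type are exactly the effectively closed sets. Their construction uses partially defined automata, and the rows of such a system need not form an SFT.
- Guillon and Salo [GS] found automorphisms of full shifts that have infinite order and light cone $\{0\}$.
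- Kopra [Ko] showed that no algorithm approximates the Lyapunov exponents of all automorphisms of full shifts. This does not give an individual irrational exponent.
- Schmieding [Sc] bounded $\alpha^\pm$ in terms of the dimension representation.

Nasu [Na, §9.2] asked whether the limits on an SFT are always of "type I", which would make them rational. Cyr, Franks and Kra [CFK, Question 5.7] asked whether the light cone of an automorphism of some SFT can have an irrational edge. See also [BL, §9] and [Bo, §11]. To my knowledge no such example was known.

### New results

A real number is *upper semicomputable* if it is the infimum of a computable sequence of rationals. It is *lower semicomputable* if its negative is upper semicomputable.

Say that an automorphism has *exact cone* $[a,b]$ if $E_L=E_R=\mathbb R\setminus[a,b]$. By Theorem N, this gives $p_R=q_L=a$ and $-p_L=-q_R=b$.

**Theorem 1.** *Let $X$ be any SFT of positive entropy. Let $a$ be lower semicomputable and $b$ upper semicomputable, and suppose $[a,b]$ contains an integer. Then $X$ has an automorphism with exact cone $[a,b]$.*

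**Theorem 2.** *Let $N\ge2$ and $a\le b$. For the full $N$-shift the following are equivalent.*

1. *Some onto endomorphism has $(p_R,-p_L)=(a,b)$.*
2. *Some automorphism has $(c_L,c_R)=(a,b)$.*
3. *Some automorphism has exact cone $[a,b]$.*
4. *The number $a$ is lower semicomputable, $b$ is upper semicomputable, and $[a,b]$ meets $\frac1\nu\mathbb Z$ for every exponent $\nu$ in the prime factorization of $N$.*

**Corollary 3.** *Fix an SFT of positive entropy and let $\varphi$ range over its automorphisms. Each of $-p_L,-q_R,c_R$ takes exactly the upper semicomputable values. Each of $p_R,q_L,c_L$ takes exactly the lower semicomputable values.*

For example, there is a reversible binary cellular automaton with light cone $[0,\sqrt2]$, and there is one whose Lyapunov exponents are not computable. On the other hand, if an automorphism of a full shift has only one nonexpansive direction, then that direction is rational. This is in contrast with [Ho, Zi].

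**Theorem 4.** *There is an automorphism of a reducible SFT with infinitely many expansive components.*

The proof of Theorem 1 uses hierarchical self-simulation, as in Gács [Ga] and Durand, Romashchenko and Shen [DRS]. The idea of adjusting slopes level by level comes from [Ho, Zi]. The difficulty here is that malformed configurations cannot be forbidden. We construct a self-simulation in which every malformation, at every level, is a permanent stationary barrier.

## 2. Necessary conditions

**Lemma 5.** *Let $\varphi$ be an onto endomorphism of an infinite SFT. Then $\alpha^+$ is upper semicomputable and $\alpha^-$ is lower semicomputable. On the full $N$-shift, if the prime $p$ has exponent $\nu\ge1$ in $N$, then $[\alpha^-,\alpha^+]$ meets $\frac1\nu\mathbb Z$.*

*Proof.* We may take the SFT to be an edge shift. Each inequality $W^+(\varphi^t)\le m$ or $W^-(\varphi^t)\ge m$ is then a finite check on pairs of paths. The infimum and supremum formulas give the first assertion.

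For the second we use Welch's theorems [He, §§14–15]. Let $f$ be a local rule in $d+1$ variables for an onto endomorphism of the full $N$-shift. Let $R(f)$ be the largest number of words of equal length that have the same first $d$ symbols and the same image under $f$. Then $R(f)$ divides $N^d$, and $R$ is multiplicative under composition of rules.

If $\varphi(x)_0=f(x_i,\dots,x_j)$, put $\rho(\varphi)=R(f)N^{-j}$. The rules $(u,v)\mapsto u$ and $(u,v)\mapsto v$ have $R=N$ and $R=1$ respectively. Hence $\rho$ does not depend on the window, and it is multiplicative.

On a full shift we can take $i=-W^+(\varphi)$ and $j=-W^-(\varphi)$. Applying $R(f)\mid N^{j-i}$ to $\varphi^t$ gives
$$\nu W^-(\varphi^t)\le t\operatorname{ord}_p\rho(\varphi)\le\nu W^+(\varphi^t).$$
So $\operatorname{ord}_p\rho(\varphi)/\nu\in[\alpha^-,\alpha^+]$. ∎

## 3. Networks

A *site* is a point $(j,t)\in\mathbb Z^2$, with *lane* $j$ and *time* $t$. A *node* is an element of $\mathbb L=\{(i,t)\in\mathbb Z^2:i+t\text{ even}\}$, and $i$ is its *column*. Distances are measured in the sup norm.

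A *gate* over an alphabet $A$ is a permutation of $A^2$. A *network* assigns a gate $\gamma_z$ to each node $z$. A *history* is a map $x:\mathbb Z^2\to A$ such that at every node $(i,t)$,
$$\bigl(x(i-1,t+1),\,x(i,t+1)\bigr)=\gamma_{(i,t)}\bigl(x(i-1,t),\,x(i,t)\bigr).\tag{1}$$
Arbitrary values at one time extend to a unique history. Differences between histories spread by at most one lane per step, in both time directions. If all gates equal $g$, we speak of *$g$-histories*.

A *right history* is defined only on the lanes $j\ge j_0$ and satisfies (1) for $i>j_0$. Left histories are defined symmetrically, and both kinds are called *half-histories*. We freely discard finitely many lanes of a half-history. "Far" means that $|j|$ is sufficiently large.

### 3.1 A periodic network that simulates one large gate

Let $B,H,T^+,T^-$ be positive even integers with
$$B+H\le T^\pm\le2B.\tag{2}$$
A *processor* $P$ assigns an involutive gate over an alphabet $D$ to each node with $|i|<B$ and $0\le t<H$. Running it permutes the possible contents of the lanes $-B,\dots,B-1$. Read the two halves outward from the centre, in the orders $-1,\dots,-B$ and $0,\dots,B-1$. This gives a gate $\hat P$ over $D^B$.

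The *box* consists of the nodes with $|i|<B$ and $0\le t<H+B$. It carries $P$ for $t<H$. For $t\ge H$ it carries the identity in column $0$ and the swap $(u,v)\mapsto(v,u)$ in all other columns.

The swaps reverse each half. To see this, give a symbol at $(j,t)$ with $0\le j<B$ the index $j$ if $j+t$ is odd, and the index $2B-1-j$ otherwise. Each step adds $1$ to the index modulo $2B$. So $B$ steps take lane $j$ to lane $B-1-j$. The left half is symmetric.

Let $\Lambda$ be the linear map with $\Lambda(\pm1,1)=(\pm B,T^\pm)$, that is,
$$\Lambda(I,S)=\Bigl(BI,\ \tfrac{T^+-T^-}2I+\tfrac{T^++T^-}2S\Bigr).$$
Then $\Lambda\mathbb L\subset\mathbb L$ and $\|\Lambda^{-1}\|\le2/B$. Define a network $\gamma$ by placing a translate of the box at $\Lambda Z$ for every node $Z$, with identity gates elsewhere.

Call the lanes $JB,\dots,(J+1)B-1$ *strip* $J$. The boxes that act on strip $J$ belong to the nodes $(I,S)$ with $I\in\{J,J+1\}$. There is one such node for each $S$. Their starting times increase alternately by $T^+$ and $T^-$. By (2) these boxes do not overlap, so $\gamma$ is well defined.

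For a history $x$ of $\gamma$, let $\hat x(J,S)\in D^B$ be the content of strip $J$ at the start of its box number $S$, read outward from the centre of that box.

**Lemma 6.** *The map $x\mapsto\hat x$ is a bijection from histories of $\gamma$ to $\hat P$-histories. It also takes half-histories to half-histories. If $x$ and $y$ differ at a site $z$, then $\hat x$ and $\hat y$ differ at a site within distance $5$ of $\Lambda^{-1}z$. For half-histories the last statement holds on far lanes.*

*Proof.* A box applies $\hat P$ and then reverses both strips. The next box on a strip reads it from the opposite end, which cancels the reversal. Between boxes nothing changes. So $\hat x$ satisfies (1) for $\hat P$. Conversely, a $\hat P$-history is filled in uniquely, box by box.

The value at $z$ is determined by the two inputs of the most recently started box on its strip. If that box belongs to the node $Z$, then $\|z-\Lambda Z\|\le2B$, and so $\|\Lambda^{-1}z-Z\|\le4$. The input sites of $Z$ are within distance $1$ of $Z$. ∎

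### 3.2 One gate that runs the periodic network

Let $G=\mathbb L/\Lambda\mathbb L$ and $A=G\times D$. We call the two components *coordinate* and *data*. By periodicity, $\gamma_c$ is defined for $c\in G$. Define three involutions on pairs $((c,u),(c',v))\in A^2$:

- $\pi_1$ applies $\gamma_c$ to $(u,v)$ if $c=c'$, and does nothing otherwise;
- $\pi_2$ replaces $(c,c')$ by $(-c,-c')$;
- $\pi_3$ replaces $(c,c')$ by $((-1,1)-c,\ (1,1)-c')$.

Put $g=\pi_3\pi_2\pi_1$. This gate always adds $(-1,1)$ to the left coordinate and $(1,1)$ to the right coordinate. So in a $g$-history, the coordinate at a site minus the node that reads the site is an element of $G$ that depends only on the lane. We call it the *phase* of the lane. Two facts are immediate.

**(P1)** If lanes $i-1$ and $i$ have different phases, then they never interact. The lanes on each side of column $i$ evolve autonomously.

**(P2)** On lanes of phase $0$, the data follow the network $\gamma$. A constant phase can be made $0$ by translating the history by an element of $\mathbb L$.

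## 4. Computing without clean workspace

Fix a universal Turing machine $\mathcal U$ with a single one-sided tape and polynomial overhead. A program $\mathfrak p$ *computes* $\pi:\{0,1\}^{2m}\to\{0,1\}^{2m}$ *in time* $\tau$ if, for every $\xi$, the machine $\mathcal U$ started on $\xi\#\mathfrak p$ halts within $\tau$ steps with $\pi(\xi)$ in its first $2m$ cells.

**Lemma 7.** *There are integers $\kappa,c_0$ with the following property. Let $D=\{0,1\}\times\{0,1\}^\kappa$, and call its components the bit and the carrier. To any $\mathfrak p$, $m\ge1$ and $\tau>|\mathfrak p|+2m$ one can assign a network $C(\mathfrak p,m,\tau)$ of involutions over $D$, and a set of lanes $Y\subset[m,\tau^{c_0})$ depending only on $m$ and $\tau$, such that:*

**(a)** *All gates outside the region $|i|<\tau^{c_0}$, $0\le t<\tau^{c_0}$ are the identity.*

**(b)** *Whatever $\mathfrak p$ does, the gate at $(i,t)$ can be computed in polynomial time from $\mathfrak p$ and the binary expansions of $m,\tau,i,t$.*

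**(c)** *Suppose $\mathfrak p$ computes an involution $\pi$ in time $\tau$. If all bits in $Y$ are zero, the net effect of the network is to apply $\pi$ to the bits in lanes $-m,\dots,m-1$ and to change nothing else. If some bit in $Y$ is nonzero, the net effect is the identity.*

*Proof.* An *instruction* adds to one bit, modulo $2$, a Boolean function of boundedly many other bits. Instructions are involutions, so a list of instructions is inverted by reversing it. We first build a suitable list, using Bennett's uncomputation [Be] and borrowed bits as in [Ba].

*Step 1: clean workspace.* Take registers $\xi$ and $\eta$ of $2m$ bits each. Take a register $\zeta$ for a $(\tau+1)\times(\tau+1)$ computation table of $\mathcal U$, with a constant number of bits per entry. An entry in the first row is determined by $\mathfrak p$ and at most one bit of $\xi$. An entry in a later row is a fixed function of at most three entries in the preceding row, where a halted machine repeats its configuration.

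Let $F$ add these values to the entries of $\zeta$, row by row. Let $V$ run $F$, add the output read from the last row to $\eta$, and then run $F^{-1}$. Thus
$$V(\xi,\eta,0)=(\xi,\eta+\pi\xi,0).$$
Let $U$ run $V$, exchange $\xi$ and $\eta$, and run $V$ again. Exchanging two bits takes three instructions. Since $\pi$ is an involution, $U(\xi,0,0)=(\pi\xi,0,0)$.

Write $y=(\eta,\zeta)=(y_1,\dots,y_q)$. The permutation $U$ maps the set $\{y=0\}$ onto itself. It therefore also preserves $\{y\neq0\}$.

*Step 2: testing whether $y=0$.* Take further bits $d,\omega_0,\dots,\omega_q$ with arbitrary contents. Let $K$ add $(1+y_j)\omega_{j-1}$ to $\omega_j$, for $j=1,\dots,q$ in this order. Let $K'$ run $K$, add $\omega_q$ to $d$, and run $K^{-1}$.

The only effect of $K'$ is to add to $d$ the quantity $\omega_0\prod_j(1+y_j)$ plus a term independent of $\omega_0$. Let $\Theta$ run $K'$, flip $\omega_0$, run $K'$, and flip $\omega_0$. Then $\Theta$ flips $d$ exactly when $y=0$, and it changes nothing else.

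*Step 3: arbitrary workspace.* Let $U_d$ be $U$ with every instruction made conditional on $d=1$. Our list is $U_d^{-1}\Theta U_d\Theta$. If $y\ne0$, both copies of $\Theta$ act trivially, so the list acts as the identity. If $y=0$, then $d$ is restored and exactly one of $U$, $U^{-1}$ is executed. In either case $\pi$ is applied to $\xi$.

The list has $O(\tau^2)$ instructions on $O(\tau^2)$ bits. Each instruction involves at most $\kappa$ bits, where $\kappa$ depends only on $\mathcal U$. The list is a concatenation of a bounded number of single or double loops. So the instruction with a given index is found by division with remainder and at most one look-up in $\mathfrak p$.

*Step 4: nearest-neighbour gates.* Put $\xi$ in the bits of lanes $-m,\dots,m-1$. Put the other registers in the bits of lanes $m,\dots,w-2$, where $w=O(\tau^2)$. Let $Y$ be the set of lanes holding $y$.

To execute an instruction involving lanes $j_1,\dots,j_h$, sweep through $j=-m,\dots,w-2$. At lane $j$ do two steps. First, if $j=j_s$, exchange the bit of that lane with slot $s$ of its carrier, and otherwise idle. Second, exchange the carriers of lanes $j$ and $j+1$.

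After the sweep, the required bits are in the carrier of lane $w-1$. Apply the instruction there and undo the sweep. This executes the instruction and restores all carriers.

Every step is an involution on two adjacent lanes. Allot it two time units and use the one of the correct parity. The total time is $O(\tau^4)$, which gives (a) for a suitable $c_0$. All sweeps have the same length, so one more division with remainder gives (b). Step 3 gives (c). ∎

## 5. The tower of simulations

We now begin the proof of Theorem 1. Composing with a power of $\sigma$ translates an exact cone by an integer, so we may assume $a\le0\le b$. Put $v^+=b$ and $v^-=-a$, with the convention $1/0=\infty$.

Exact cones are invariant under conjugacy, so let $X$ be an edge shift. Since its entropy is positive, some vertex has two distinct first-return loops $\mathsf u$ and $\mathsf v$. For an integer $n$, which will be chosen large at the end, put
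$$L=(6n+3)|\mathsf u|+(6n+2)|\mathsf v|.$$
The levels of the tower are indexed by $k\ge n$.

### 5.1 Parameters

Since $v^\pm\ge0$ is upper semicomputable, there is a computable nondecreasing sequence of positive rationals tending to $1/v^\pm$. Let $\lambda_k^\pm$ be the minimum of $k$ and the last term produced within $k$ computation steps, taking the first term as the default. Then $0<\lambda_k^\pm\le k$ and $\lambda_k^\pm\uparrow1/v^\pm$. Moreover $\lambda_k^\pm$ is computable in time polynomial in $k$.

Put
$$B_k=2^k,\qquad \tau_k=2^{\lfloor\sqrt k\rfloor},\qquad H_k=3\tau_k^{c_0},\qquad \bar s_k^\pm=L\lambda_k^\pm-\tfrac1k .$$
For large $n$ we have $1\le\bar s_k^\pm\le k^3$ for all $k\ge n$.

Start with $s_n^\pm=1$, and define recursively
$$\mu_k=\tfrac12(s_k^++s_k^-),\qquad s_{k+1}^\pm=s_k^\pm+\mu_k\Bigl(\frac{T_k^\pm}{B_k}-1\Bigr),\tag{3}$$
where $T_k^\pm$ is the largest even integer at most $2B_k$ for which $s_{k+1}^\pm\le\bar s_{k+1}^\pm$.

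Suppose that $1\le s_k^\pm\le\bar s_k^\pm$. For large $n$,
$$\bar s_{k+1}^\pm-s_k^\pm\ \ge\ \frac1{k(k+1)}\ \ge\ \frac{k^3H_k}{B_k}\ \ge\ \frac{\mu_kH_k}{B_k}.$$
Hence $T_k^\pm\ge B_k+H_k$. By induction, (2) holds at every level, the sequences $s_k^\pm$ increase, and $1\le s_k^\pm\le\bar s_k^\pm\le k^3$.

Moreover,
$$\lim_{k\to\infty}s_k^\pm=L/v^\pm.\tag{4}$$
Indeed, fix a sign. If $T_k^\pm=2B_k$ infinitely often, then $s_k^\pm\to\infty$, and hence also $\bar s_k^\pm\to\infty$. Otherwise maximality of $T_k^\pm$ gives $0\le\bar s_{k+1}^\pm-s_{k+1}^\pm<2\mu_k/B_k$ for all large $k$, and the right side tends to $0$.

The numbers $s_k^\pm$ are dyadic rationals with $O(k^2)$ digits. So $T_k^\pm$ is computable from $(n,k)$ in time polynomial in $k$.

Let $\Lambda_k$ be the linear map of §3.1 for these parameters. Put $M_k=\Lambda_n\cdots\Lambda_{k-1}$ and $\beta_k=B_n\cdots B_{k-1}$. We have $\Lambda_k(\pm1,1)=B_k(\pm1,1)+(T_k^\pm-B_k)(0,1)$. So (3) and induction give
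$$M_k(\pm1,1)=\beta_k(\pm1,s_k^\pm),\qquad\text{and hence}\qquad\|M_k\|\le\beta_kk^3.\tag{5}$$

Let $A_k=(\mathbb L/\Lambda_k\mathbb L)\times D$, with $D$ as in Lemma 7. Each coordinate has a unique representative with $0\le i<B_k$ and $0\le t<T_k^++T_k^-\le4B_k$. Using binary notation and padding with zeros, we identify $A_k$ with a set of *codes* in $\{0,1\}^{3k}$.

### 5.2 Self-simulation

Call a word in $D^{B_k}$ *good* if its first $3(k+1)$ bits form a code in $A_{k+1}$ and its bits at the positions $Y=Y(3(k+1),\tau_k)$ are zero. Call it *bad* otherwise. A good word consists of an element of $A_{k+1}$ together with its remaining entries, which we call *junk*.

**Proposition 8.** *For large $n$ there are processors $P_k$, $k\ge n$, with the parameters above, such that the following holds. Let $g_k$ be the gate over $A_k$ obtained from $P_k$ in §3. Then:*

**(i)** *$\hat P_k$ preserves the goodness or badness of each of its two words.*

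**(ii)** *On two good words, $\hat P_k$ acts as $g_{k+1}$ and leaves the junk unchanged.*

**(iii)** *If the right word is bad, $\hat P_k$ changes nothing.*

*Proof.* For any machine code $e$ and $h\in\{1,2,3\}$, let $\mathfrak p(e,n,k,h)$ be the program "on input $\xi$, run machine $e$ on $(e,n,k,h,\xi)$". This program can be written down in time polynomial in $|e|+k$.

Let $P_k$ consist of the three networks
$$C\bigl(\mathfrak p(e,n,k+1,h),\,3(k+1),\,\tau_k\bigr),\qquad h=1,2,3,$$
run consecutively for $\tau_k^{c_0}$ steps each. If $n$ is large in terms of $|e|$, this is a processor, whatever machine $e$ does. Section 3 then gives involutions $\pi_{k,h}$ of $A_k^2$ and the gate $g_k=\pi_{k,3}\pi_{k,2}\pi_{k,1}$.

Regard $\xi\in\{0,1\}^{6k}$ as two words of length $3k$, each read outward from the middle. Extend $\pi_{k,h}$ by the identity when either word is not a code. The extension is still an involution.

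There is a single algorithm $\mathcal M$ that computes $\pi_{k,h}(\xi)$ from $(e,n,k,h,\xi)$, in time bounded by a polynomial in $|e|+k$ that does not depend on $n\le k$. It computes $T_k^\pm$, does arithmetic modulo $\Lambda_k\mathbb L$, and looks up at most one gate by Lemma 7(b). It never runs machine $e$.

Now let $e$ be the code of $\mathcal M$. Then $\mathfrak p(e,n,k+1,h)$ computes the involution $\pi_{k+1,h}$ in time polynomial in $k$, uniformly in $n$. Since $\tau_k$ grows faster than every polynomial, this time is at most $\tau_k$ for all $k\ge n$ once $n$ is large.

By Lemma 7(c), $\hat P_k$ applies $g_{k+1}$ to the two codes when both words begin with codes and the $Y$-bits of the right word vanish. It makes no other changes. Statements (i)–(iii) follow. ∎

Fix such an $n$ from now on.

### 5.3 A speed bound for all configurations

Call two half-histories on the same side *asymptotic* if they agree at time $0$ on all far lanes. They then agree at every site with $|t|\le|j|-\text{const}$. In particular, being asymptotic is invariant under translations by $\mathbb L$.

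Let $\Sigma(x,y)$ be the set of real limits of $t/j$ along sequences of sites $(j,t)$ where $x$ and $y$ differ and $|j|\to\infty$.

**Lemma 9.** *If $x,y$ are asymptotic half-histories of $g_n$, then $\Sigma(x,y)$ is disjoint from $(-L/v^-,\,L/v^+)$.*

*Proof.* The map $\Lambda_k$ acts on slopes by the increasing affine map
$$\psi_k(s)=\frac{T_k^+-T_k^-}{2B_k}+\frac{T_k^++T_k^-}{2B_k}\,s.$$

*Claim.* For an asymptotic pair $x,y$ of half-histories of $g_k$, either $\Sigma(x,y)=\emptyset$, or $\Sigma(x,y)\subset\psi_k(\Sigma(x',y'))$ for some asymptotic pair $x',y'$ of half-histories of $g_{k+1}$.

Far lanes have the same phases in $x$ and $y$. Suppose that adjacent phases differ arbitrarily far out. By (P1), $x$ and $y$ then agree at all times beyond such a place, so $\Sigma(x,y)=\emptyset$.

Otherwise the phase is eventually constant. By (P2), after a translation the data are half-histories of the periodic network. Form $\hat x$ and $\hat y$. Lemma 6 gives
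$$\Sigma(x,y)\subset\psi_k(\Sigma(\hat x,\hat y)).$$
The values $\hat x(J,0)$ and $\hat y(J,0)$ are read within bounded distance of the line of slope $\psi_k(0)$. By (2), $|\psi_k(0)|\le\frac12$. So $\hat x$ and $\hat y$ are asymptotic.

By (i), each far lane is either always good in both $\hat x$ and $\hat y$, or always bad in both. Suppose that bad lanes occur arbitrarily far out. By (iii), the column just to the left of a bad lane acts trivially at all times. The lanes beyond it evolve autonomously, so $\Sigma(\hat x,\hat y)=\emptyset$.

Otherwise all far lanes are good. By (ii), their junk is constant in time, and it is the same in $\hat x$ and $\hat y$. Their codes form the required pair $x',y'$. This proves the claim.

For every asymptotic pair, $\Sigma$ avoids $(-1,1)$. Iterating the claim shows that, for every $k$, the original set $\Sigma(x,y)$ avoids $\psi_n\cdots\psi_{k-1}((-1,1))$. By (5) this interval is $(-s_k^-,s_k^+)$. Now apply (4). ∎

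## 6. Proofs of Theorems 1 and 2

### 6.1 The automorphism

We use the marker method [He, BLR]. Consider the $2^{6n}$ cycles
$$\mathsf{uuuv}\,z_1\cdots z_{6n}\,\mathsf v,\qquad z_i\in\{\mathsf{uv},\mathsf{vu}\}.$$
They all have length $L$.

Distinct occurrences of these cycles cannot overlap. An overlap would respect the decomposition into first-return loops. But $\mathsf{uuu}$ occurs only at the beginning of each cycle, and each cycle ends in $\mathsf v$.

Choose $|A_n|^2\le2^{6n}$ of these cycles, call them *markers*, and identify them with the elements of $A_n^2$. Replacing markers by markers keeps a point in $X$. Since markers cannot overlap, it also preserves the set of positions at which markers occur.

Define $\varphi$ in two stages:

1. For every two adjacent markers, apply $g_n$ to the second symbol of the left marker and the first symbol of the right marker.
2. Apply $g_n$ inside every marker.

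Each stage is an automorphism of $X$.

Along an infinite run of adjacent markers, $\varphi$ performs two steps of the constant network $g_n$. A site $(j,2t)$ corresponds to position $Lj/2+O(1)$ in $\varphi^t(x)$. So slope $s$ corresponds to velocity $L/s$. No information crosses a coordinate that is not covered by a marker.

### 6.2 Directions outside $[a,b]$

**Lemma 10.** *Let $\chi$ be an automorphism of an infinite subshift. Suppose that $\limsup_{t\to\infty}r(\chi^tx,\chi^ty)/t\le v$ for every pair with $r(x,y)=0$. Then $\alpha^+(\chi)\le v$.*

*Proof.* Let $v'>v$. The pairs with $r(x,y)=0$ form a compact set. On this set, for fixed $t$, the condition $r(\chi^tx,\chi^ty)\le v't$ depends on finitely many coordinates. So there is $t_0$ such that every pair satisfies the condition for some $t\in[1,t_0]$.

The image pair is a shift of another pair in the same compact set. Iterating gives $W^+(\chi^t)\le v't+O(1)$. ∎

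Let $x,y\in X$ satisfy $r(x,y)=0$. If uncovered coordinates occur arbitrarily far to the right, then $r(\varphi^tx,\varphi^ty)$ is bounded above. Otherwise $x$ and $y$ give asymptotic right histories of $g_n$, and Lemma 9 applies. In both cases
$$\limsup_{t\to\infty}\frac{r(\varphi^tx,\varphi^ty)}t\le v^+,\qquad \limsup_{t\to\infty}\frac{r(\varphi^{-t}x,\varphi^{-t}y)}t\le v^-.$$
Lemma 10 gives $-p_L\le b$ and $q_L\ge a$. The same argument with left histories gives $p_R\ge a$ and $-q_R\le b$. By Theorem N, both $E_L$ and $E_R$ contain $\mathbb R\setminus[a,b]$.

### 6.3 Directions inside $[a,b]$

For a pair $x,y$, abbreviate $r_t=r(\varphi^tx,\varphi^ty)$ and $\ell_t=\ell(\varphi^tx,\varphi^ty)$.

**Lemma 11.** *Let $v\in\{a,b\}$. There are pairs of distinct points of $X$, indexed by $k$, and times $t_k\to\infty$ with the following properties. For each pair, $r_t$ and $\ell_t$ are bounded on $t\in\mathbb Z$. As $k\to\infty$,*
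$$r_0,\ \ell_0=o(t_k),\qquad r_{t_k},\ \ell_{t_k}=vt_k+o(t_k).$$

*Proof.* First let $v=b$. Take two $g_k$-histories that have phase $0$ on the lanes $0,\dots,B_k-1$ and a common nonzero phase on all other lanes. Choose them to differ at time $H_k$ only in the data of lane $1$. By (P1), their differences remain in the lanes $0,\dots,B_k-1$ at all times.

The swaps carry the difference along the sites
$$Z_u=(1+u,\ H_k+u),\qquad0\le u\le B_k-2.$$
At each of these times it is the only difference. So for each $u$, the whole difference set lies in $Z_u+\mathcal C$, where $\mathcal C=\{(j,t):|j|\le|t|\}$.

Now pass down one level. Encode each symbol as a good word with zero junk, which gives $\hat P_{k-1}$-histories by Proposition 8(ii). Apply the inverse of the bijection in Lemma 6, and attach coordinates of phase $0$. Repeat this until reaching two distinct $g_n$-histories.

Suppose these differ at a site $z$. We use Lemma 6 at each level, together with $\|\Lambda_i^{-1}\|\le\frac12$. It follows that $M_k^{-1}z$ is within distance $5(1+\frac12+\cdots)=10$ of a difference at level $k$.

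Consequently the level-$n$ differences lie in finitely many lanes. Also, (5) gives $M_k\mathcal C\subset\mathcal C$. So for each $u$, the level-$n$ differences lie within $10\beta_kk^3$ of $M_kZ_u+\mathcal C$. At an even time nearest to $M_kZ_u$, all differences are therefore within $O(\beta_kk^3)$ of that point. There is at least one difference at that time, since the histories are distinct.

Apply this with $u=0$ and $u=B_k-2$. By (5), the displacement between the two points is $(B_k-2)\beta_k(1,s_k^+)$. The error $O(\beta_kk^3)$ is negligible in comparison.

Write the two histories with markers, and move the first point to the origin. The elapsed time is $t_k=\frac12(B_k-2)\beta_ks_k^++O(1)$. The velocity is $L/s_k^++o(1)$, which tends to $b$ by (4).

For $v=a$, use the sites $Z_u=(B_k-2-u,\ H_k+u)$ instead. ∎

Any one of these pairs shows that $0\notin E_L\cup E_R$.

Now let $0<\theta<b$, and use the pairs for $v=b$. The increments of $r_t-\theta t$ are bounded independently of $k$. For each pair, this function tends to $-\infty$ as $t\to\infty$. Let $t_k^*$ maximize it on $[0,\infty)$. Its increase between $0$ and $t_k$ tends to infinity with $k$, so $t_k^*\to\infty$.

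Apply $\varphi^{t_k^*}$ to the pair, shift the rightmost difference to $0$, and pass to a convergent subsequence. The limit pair differs at $0$ and satisfies $r_t\le\theta t$ for all $t\in\mathbb Z$. Hence $\theta\notin E_R$.

Similarly, $\ell_t-\theta t$ attains a minimum on $(-\infty,t_k]$, at a time whose distance from $t_k$ tends to infinity. Recentring there gives a limit pair with $\ell_t\ge\theta t$ for all $t$. Hence $\theta\notin E_L$.

The case $a<\theta<0$ is the mirror image. Since $E_L$ and $E_R$ are open, neither meets $[a,b]$. Together with §6.2, this proves **Theorem 1**. ∎

### 6.4 Proofs of Theorem 2 and Corollary 3

In Theorem 2, (3) implies (1) and (2) by Theorem N. Lemma 5 shows that (1) implies (4).

Assume (2). Lemma 5 applied to $\varphi$ and $\varphi^{-1}$ gives the required semicomputability of $c_L$ and $c_R$. Also $[c_L,c_R]\supset[\alpha^-,\alpha^+]$. So (4) holds.

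Assume (4), and write $N=\prod p^{\nu_p}$. By Theorem 1, the full $p$-shift has an automorphism with exact cone $[\nu_pa,\nu_pb]$. Grouping coordinates into blocks of length $\nu_p$ gives an automorphism of the full $p^{\nu_p}$-shift with exact cone $[a,b]$. For a direct product, $E_L$ and $E_R$ are the intersections of the corresponding sets of the factors. The product over $p$ therefore gives (3).

For Corollary 3, necessity is Lemma 5 applied to $\varphi^{\pm1}$. For sufficiency, apply Theorem 1 with an integer as the other endpoint. ∎

## 7. Proof of Theorem 4

We use the following known result. There is a complete reversible Turing machine whose head visits infinitely many cells from every configuration, but moves only $o(t)$ cells in $t$ steps, uniformly. The aperiodic machine SMART of [COT] is an example, and the $o(t)$ bound for aperiodic machines is in [GS].

A step of this machine applies a permutation $\pi$ of $Q\times\Gamma$ to the state and the scanned symbol. It then moves the head by $d(q)\in\{\pm1\}$, where $q$ is the new state. As in [KO], we let the machine run backward after it reaches the end of its tape.

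**The SFT.** Let $X$ be the closure of the set of points
$$\triangleleft^\infty\,u\,h\,w\,\triangleright^\infty .$$
Here $\triangleleft$ and $\triangleright$ are blanks, and $u$ and $w$ are finite words over two disjoint copies of $\Gamma$. The head $h$ has one of two forms. It is either a state $q\in Q$ written as a special word of length **two**, or a barred state $\bar q$ written as **one** special letter. The set $X$ is defined by its allowed words of length two, so it is an SFT.

**The automorphism.** A head $q$ faces direction $d(q)$, and a head $\bar q$ faces $-d(q)$. Define $\Phi$ as follows.

- If the head faces a tape symbol, update the state and that symbol. Use $\pi$ for an unbarred head and $\pi^{-1}$ for a barred head. If the facing direction is unchanged, the head and the symbol exchange places.
- If $q$ faces a blank, it becomes $\bar q$ and its outer cell becomes blank.
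- If $\bar q$ faces a blank, it becomes $q$ and takes over that blank cell.
- Points without a head are fixed.

We call the second and third moves *turns*. The previous move is determined by the head and the symbol behind it, so $\Phi$ is an automorphism. An unbarred head runs the machine, and a barred head retraces that run.

**Finite tapes.** Up to translation, a point with $m$ tape cells is periodic. One period consists of an unbarred run, a turn, the retraced run, and another turn.

The ends of the nonblank interval move only at turns. One end moves inward by one cell, and one end moves outward by one cell. So if the period has length $P$, the point has velocity $0$ when the two turns occur at the same end, and velocity $\pm1/P$ otherwise. In the second case $P\ge m$.

The second case occurs for every $m$, because an unbounded head crosses some block of $m$ cells. Let $\mathcal V$ consist of $0$ and all these velocities. Then $\mathcal V$ is infinite, and $0$ is its only accumulation point.

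If $x$ has a finite tape and velocity $\theta$, the pair $(x,\sigma x)$ shows that $\theta\notin E_L\cup E_R$. By openness, $0\notin E_L\cup E_R$ as well.

**All other directions.** Let $\theta\notin\mathcal V$. Suppose that the orbits of $x$ and $y$ agree on a half-plane bounded by a line of direction $\theta$. We show that $x=y$.

Suppose one of the points has a finite tape. At some time its whole nonblank part, with both adjacent blanks, lies in the half-plane. This forces $x=y$.

Otherwise, any head in $x$ or $y$ has displacement $o(|t|)$. Indeed, between turns it follows the machine or its inverse. All its turns occur at the same end of the tape, and they alternately move that end inward and outward.

Let time run in the direction in which the half-plane expands. Eventually every head lies deep inside the half-plane and stays there. From then on, a coordinate outside the half-plane cannot change before the half-plane covers it. So the orbits cannot differ at such a coordinate, and again $x=y$.

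Thus $E_L=E_R=\mathbb R\setminus\mathcal V$, and this set has infinitely many components. ∎

**What remains open.** Theorem 2 and Corollary 3 classify each limit separately, and the pairs $(p_R,-p_L)$ and $(c_L,c_R)$. They do not classify all quadruples of limits. I also do not know whether Theorem 4 holds for a mixing SFT.

## References

- [Ba] A. Barenco et al., *Elementary gates for quantum computation*, Phys. Rev. A 52 (1995).
- [Be] C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Develop. 17 (1973).
- [Bo] M. Boyle, *Open problems in symbolic dynamics*, Contemp. Math. 469 (2008).
- [BL] M. Boyle and D. Lind, *Expansive subdynamics*, Trans. Amer. Math. Soc. 349 (1997).
- [BLR] M. Boyle, D. Lind and D. Rudolph, *The automorphism group of a shift of finite type*, Trans. Amer. Math. Soc. 306 (1988).
- [COT] J. Cassaigne, N. Ollinger and R. Torres-Avilés, *A small minimal aperiodic reversible Turing machine*, J. Comput. System Sci. 84 (2017).
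- [CFK] V. Cyr, J. Franks and B. Kra, *The spacetime of a shift endomorphism*, arXiv:1610.07923.
- [DRS] B. Durand, A. Romashchenko and A. Shen, *Fixed-point tile sets and their applications*, J. Comput. System Sci. 78 (2012).
- [Ga] P. Gács, *Reliable cellular automata with self-organization*, J. Stat. Phys. 103 (2001).
- [GS] P. Guillon and V. Salo, *Distortion in one-head machines and cellular automata*, AUTOMATA 2017, LNCS 10248, 120–138.
- [He] G. A. Hedlund, *Endomorphisms and automorphisms of the shift dynamical system*, Math. Systems Theory 3 (1969).
- [Ho] M. Hochman, *Non-expansive directions for $\mathbb Z^2$ actions*, arXiv:0906.0609.
- [KO] J. Kari and N. Ollinger, *Periodicity and immortality in reversible computing*, MFCS 2008.
- [Ko] J. Kopra, *On computing the Lyapunov exponents of reversible cellular automata*, arXiv:2001.09675.
- [Na] M. Nasu, *The degrees of onesided resolvingness and the limits of onesided resolving directions for endomorphisms and automorphisms of the shift*, arXiv:1001.2157.
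- [Sc] S. Schmieding, *Automorphisms of the shift: Lyapunov exponents, entropy, and the dimension representation*, arXiv:1803.04060.
- [Zi] C. Zinoviadis, *Hierarchy and expansiveness in two-dimensional subshifts of finite type*, thesis (joint work with P. Guillon), arXiv:1603.05464.
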